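\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the structure theorems for locally finite profinite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Dobrowolski
and Krupi\'nski on locally finite profinite rings: the description of the
semisimple ones, and the existence of a finite nilexponent for the Jacobson
radical, or indeed for any nil profinite ring. The second theorem follows from
one use of the Baire category theorem and one computation in a prime quotient
of a Cartesian power.
\end{abstract}

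\section{Introduction}

A ring is profinite if it is an inverse limit of finite rings, and locally
finite if each of its finite subsets lies in a finite subring. Dobrowolski and
Krupi\'nski \cite{DK} were led to rings with both properties by the model
theory of small compact $G$-rings. Their results need only a weak form of
local finiteness.

\begin{definition}
A ring is weakly locally finite if each of its elements lies in a finite
subring.
\end{definition}

The two main theorems of \cite{DK}, numbered 1.3 and 1.4 there, concern the
quotient $R/J(R)$ and the Jacobson radical $J(R)$ of such a ring $R$.

\begin{theorem}\label{thm1}
For a topological ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is profinite, weakly locally finite and semisimple.
\item $R$ is topologically isomorphic to a product of full matrix rings over
finite fields, and the factors fall into finitely many isomorphism types.
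\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Every nil profinite ring has finite nilexponent. The Jacobson radical of a
weakly locally finite profinite ring is nil, and it too has finite
nilexponent.
\end{theorem}

We prove both theorems in full. Only the basic properties of the Jacobson
radical, the Wedderburn theorems for finite rings, Zorn's lemma and the Baire
category theorem are taken for granted.

The difficulty lies in Theorem \ref{thm2}. The Baire category theorem gives an
identity $x^n=0$ on a coset $a+I$ of an open ideal, and one has to deduce a
bound on $I$ itself. In \cite{DK}, this is done by building a chain of
auxiliary ideals, expressing membership in them by a formula with alternating
quantifiers, and then exchanging the quantifiers by nested inductions with
further category arguments.

Our observation is that no bound needs to be tracked. An identity on a coset
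passes to Cartesian powers, and a ring all of whose Cartesian powers are nil
has finite nilexponent. So it suffices to show that such an identity forces an
ideal to be \emph{nil}, in a class of rings closed under Cartesian powers. The
Jacobson radical rings form such a class. Nilness can be tested in prime
quotients, and there a single substitution settles the question. The chain of
ideals and the exchange of quantifiers both disappear.

The ingredients have earlier sources. The substitution $x\mapsto x+yx^{n-1}$
and the cancellation following it are taken from the first claim in the proof
of \cite[Theorem 1.4]{DK}. For the coset $R$ they give the identity
$x^{n-1}yx^{n-1}=0$ of nil rings of nilexponent $n$, which is attributed in
\cite{DDT} to Cherlin \cite{Ch}, and which is closely related to Levitzki's
theorem on nil one-sided ideals (see \cite{Kl}). Extracting a uniform exponent
from the prime quotients of a Cartesian power is Amitsur's method from the
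theory of polynomial identities (see \cite{Ro}). A Cartesian power is also used
in one step of the much longer proof, by Peng and Yang \cite{PY}, that periodic
profinite groups have finite exponent. What we contribute is the combination of
the substitution with Amitsur's method.

As far as we know, the first assertion of Theorem \ref{thm2} goes back to
Ursul's paper \cite{Ur} on compact nil rings (see also \cite{GT}). Its text was
not available to us, so the comparison of proofs above is with \cite{DK} only.

The product decomposition in Theorem \ref{thm1} is a case of Kaplansky's
theorem on compact semisimple rings \cite{Ka}, and we include the standard
argument for it. To bound the factors, we look at the powers of one element of
the product. This replaces the category argument used for that purpose in
\cite{DK}. No unit needs to be adjoined.

\section{Preliminaries}

Rings are associative, and need not be commutative or have a unit. Ideals are
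two-sided unless stated otherwise, and topological rings are Hausdorff. A
profinite ring is compact, its open ideals have finite index and form a basis
of neighbourhoods of $0$, and its closed subrings are profinite. A ring is nil
if all its elements are nilpotent. It has finite nilexponent if it satisfies an
identity $x^n=0$.

An element $z$ of a ring $R$ is left quasi-regular if $z'+z+z'z=0$ for some
$z'\in R$. The Jacobson radical $J(R)$ is the largest ideal consisting of such
elements. It contains every nil ideal, and a surjective homomorphism $R\to S$
maps $J(R)$ into $J(S)$. We call $R$ semisimple if $J(R)=\{0\}$, and radical if
$J(R)=R$. Thus nil rings are radical, and it is immediate from the definition
that quotients and Cartesian products of radical rings are radical. For this
material and the next fact, see \cite{He}.

\begin{fact}\label{wedderburn}
If $A$ is a finite ring, then $A/J(A)$ is a finite product of full matrix
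rings over finite fields. Each such matrix ring is unital, simple and
semisimple.
\end{fact}

The next two remarks are standard, and the first is also used in \cite{DK}.

\begin{remark}\label{cancel}
If $z\in J(R)$, $w\in R$ and $w+zw=0$, then $w=0$. In particular, $0$ is the
only idempotent in $J(R)$.
\end{remark}
{\em Proof.} If $z'+z+z'z=0$, then $w=(w+zw)+z'(w+zw)=0$. For an idempotent
$e\in J(R)$, take $w=e$ and $z=-e$. \hfill $\square$\\

A non-zero ring is prime if the product of any two non-zero ideals is non-zero.

\begin{remark}\label{prime}
If $b\in R$ is not nilpotent, then $b$ has non-zero image in some prime
quotient of $R$.
\end{remark}
{\em Proof.} By Zorn's lemma, choose an ideal $P$ maximal among those
containing no power of $b$. Every non-zero ideal of $R/P$ contains a power of
$b+P$. Hence so does the product of two such ideals, and all these powers are
non-zero. \hfill $\square$

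\section{Main Results}

We begin with the quotient by the radical.

\begin{proposition}\label{quotient}
Let $R$ be a weakly locally finite profinite ring. Let $\mathcal K$ be the set
of open ideals $K$ for which $R/K$ is a full matrix ring over a finite field,
and let $f:R\to\prod_{K\in\mathcal K}R/K$ be the natural continuous
homomorphism.
\begin{enumerate}
\item $f$ is surjective.
\item $\ker f$ is nil and equals $J(R)$. In particular, $J(R)$ is closed.
\item The rings $R/K$, $K\in\mathcal K$, fall into finitely many isomorphism
types.
\end{enumerate}
\end{proposition}
{\em Proof.} (1) Let $K,K_1,\dots,K_r\in\mathcal K$ be distinct. They are
maximal ideals, so each $K_i$ maps onto $R/K$. As $R/K$ is unital, the product
$K_1\cdots K_r$ also maps onto $R/K$, while it maps to zero in each $R/K_i$.
Taking sums, we see that $R$ maps onto every finite subproduct. So the image of
$f$ is dense, and it is closed by compactness.

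(2) Each $R/K$ is semisimple, so $J(R)\subseteq\ker f$. For the reverse
inclusion, it suffices to show that $\ker f$ is nil. Let $x\in\ker f$. Since
$x$ has finitely many powers, one of them, say $e$, is idempotent. Let $I$ be
an open ideal, and put $A=R/I$. The kernel of the map from $R$ onto any matrix
factor of $A/J(A)$ belongs to $\mathcal K$, so it contains $e$. By Fact
\ref{wedderburn}, $e+I\in J(A)$, and so $e\in I$ by Remark \ref{cancel}. As $I$
was arbitrary, $e=0$.

(3) If $R/K\cong M_k(\mathbb F_q)$, then $R/K$ contains a copy of the field
$\mathbb F_{q^k}$, and hence an element $g_K$ with $q^k-1$ distinct powers. By
(1), there is $x\in R$ with $f(x)=(g_K)_{K\in\mathcal K}$. Let $s$ be the
number of distinct powers of $x$, which is finite. Then $q^k-1\leq s$ for every
pair $(q,k)$ that occurs, so only finitely many pairs occur.
\hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm1}.} Assume (1). By Proposition \ref{quotient},
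$f$ is a continuous bijective homomorphism onto a product of the required form.
It is a homeomorphism because $R$ is compact.

Conversely, let $R=\prod_\lambda A_\lambda$ be as in (2), with isomorphic
factors identified. Then $R$ is profinite. It is semisimple because every
projection maps $J(R)$ into $J(A_\lambda)=\{0\}$. Given $x\in R$, partition the
indices according to the value of the pair $(A_\lambda,x_\lambda)$. There are
finitely many classes, and the elements of $R$ which are constant on each class
form a finite subring containing $x$. \hfill $\square$\\

We turn to Theorem \ref{thm2}. The next lemma and proposition involve no
topology.

\begin{lemma}\label{nil}
Let $R$ be a radical ring, $I$ an ideal of $R$, $a\in R$ and $n\geq1$. If
$x^n=0$ for all $x\in a+I$, then $I$ is nil.
\end{lemma}
{\em Proof.} Suppose that $I$ is not nil. The hypotheses pass to quotients, so
by Remark \ref{prime} we may assume that $R$ is prime and $I\neq\{0\}$. Having
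done so, take $n$ as small as possible. Since $a+I$ has more than one element,
$n\geq2$, and there is $x\in a+I$ such that $u:=x^{n-1}\neq0$.

Let $y\in I$, and put $v=yu$ and $w=uyu$. Then $x+v\in a+I$, and
$$vx=0,\qquad x^{n-1}v=w,\qquad v^2=yw.$$
Since $vx=0$, only the words $x^jv^{n-j}$ survive in the expansion of
$(x+v)^n$. The word with $j=n$ is $0$, the one with $j=n-1$ is $w$, and all the
others end in $v^2=yw$. Therefore
\begin{equation}\tag{$*$}
0=(x+v)^n=\sum_{j=0}^{n}x^jv^{n-j}=w+zw,
\qquad\mbox{where } z=\sum_{j=0}^{n-2}x^jv^{n-2-j}y\in R
\end{equation}
(factors with exponent $0$ are omitted). By Remark \ref{cancel}, $w=0$.

We have shown that $uIu=\{0\}$. If $U$ is the ideal generated by $u$, it
follows that $UIU=\{0\}$. This is impossible, as $R$ is prime and both $U$ and
$I$ are non-zero. \hfill $\square$

\begin{proposition}\label{bounded}
Under the hypotheses of Lemma \ref{nil}, the ideal $I$ has finite nilexponent.
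\end{proposition}
{\em Proof.} Using the set $I$ as an index set, put
$$\widetilde R=\prod_{i\in I}R,\qquad \widetilde I=\prod_{i\in I}I,\qquad
\widetilde a=(a)_{i\in I}.$$
The ring $\widetilde R$ is radical, $\widetilde I$ is an ideal of it, and
$x^n=0$ holds on $\widetilde a+\widetilde I$, because it holds in every
coordinate. By Lemma \ref{nil}, $\widetilde I$ is nil. In particular, its
element $b=(i)_{i\in I}$ satisfies $b^N=0$ for some $N$. This says that
$i^N=0$ for all $i\in I$. \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm2}.} Let $R$ be a nil profinite ring. The closed
sets $\{x\in R:x^n=0\}$, $n\geq1$, cover $R$. By the Baire category theorem,
one of them contains a coset $a+I$ of an open ideal $I$. Since $R$ is radical,
Proposition \ref{bounded} gives $N$ such that $x^N=0$ holds on $I$. The ring
$R/I$ is finite and nil, so there is $k$ with $r^k\in I$ for all $r\in R$.
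Hence $r^{kN}=0$ for all $r\in R$.

If $R$ is a weakly locally finite profinite ring, then $J(R)$ is closed and nil
by Proposition \ref{quotient}(2). So it is a nil profinite ring, and the first
part applies to it. \hfill $\square$

\section{Remarks on Proposition \ref{bounded}}

This section is not needed for the theorems above. We show that Proposition
\ref{bounded} holds in every ring, with a bound depending only on $n$. For this
we quote a theorem of Levitzki (see \cite[Lemma 1.1]{He2} and \cite{Kl}).

\begin{fact}\label{levitzki}
A ring with a non-zero one-sided ideal of finite nilexponent has a non-zero
nilpotent ideal. In particular, it is not prime.
\end{fact}

\begin{proposition}\label{general}
For every $n\geq1$ there is $N$ with the following property. If $I$ is an ideal
of an arbitrary ring and $x^n=0$ holds on some coset of $I$, then $x^N=0$ holds
on $I$.
\end{proposition}
{\em Proof.} In the proof of Lemma \ref{nil}, the assumption that $R$ is
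radical served only to deduce $w=0$ from $(*)$. Instead, multiply $(*)$ on the
left by $u$. Since $ux=0$, this gives $uv^n=0$, and so $v^{n+1}=yuv^n=0$. Thus
the left ideal $Iu$ has finite nilexponent. By Fact \ref{levitzki}, it is zero,
and again $uIu=\{0\}$. So Lemma \ref{nil} holds in all rings.

Suppose that no $N$ works for a given $n$. For each $k\geq1$, choose a ring
$R_k$, a coset $a_k+I_k$ of an ideal on which $x^n=0$ holds, and $b_k\in I_k$
with $b_k^k\neq0$. Then $x^n=0$ holds on a coset of the ideal $\prod_k I_k$ of
$\prod_k R_k$. This ideal contains the non-nilpotent element $(b_k)_k$, a
contradiction. \hfill $\square$\\

The argument gives no explicit value of $N$. The corresponding statement for
groups is false: in the infinite dihedral group, the non-trivial coset of the
infinite cyclic subgroup of index $2$ consists of involutions.

\end{document}
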